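# A short proof of almost linear Zarankiewicz bounds for 1-semi-equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong, and independently Gou, Mirabi, Mittal, Tran and Yang, proved that Boolean combinations of $(k,1)$-semi-equations have almost linear Zarankiewicz bounds. We give a one-page proof of Tong's explicit bounds, with smaller constants, using only Dilworth's theorem. In a separate section we show that every $(k,1)$-semi-equation is a union of boundedly many $(2,1)$-semi-equations. This answers a question of Chernikov and Mennen and lowers the known exponent of the logarithm.

## 1. Introduction

The *fibres* of a relation $R\subseteq X\times Y$ are the sets $R_y=\{x:(x,y)\in R\}$. We call $R$ a *$(k,1)$-semi-equation* if, whenever $R_{y_1},\dots,R_{y_k}$ have a common point, $R_{y_i}\subseteq R_{y_j}$ for some $i\ne j$. In other words, no point lies in $k$ pairwise incomparable fibres.

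A relation is *$K_{t,t}$-free* if it contains no product of two $t$-element sets. Let $z_t^R(m,n)$ be the largest size of a $K_{t,t}$-free restriction $R\cap(A\times B)$ with $|A|=m$ and $|B|=n$.

Fix $k\geq1$. A relation has *type $(d,e)$* if it is an intersection of $d$ $(k,1)$-semi-equations and $e$ complements of $(k,1)$-semi-equations. Type $(0,0)$ is the full relation.

### Previous results

Chernikov and Mennen [CM], using [BCSTT], obtained almost linear bounds for Boolean combinations of $(2,1)$-semi-equations. Chernikov and Starchenko [CS] obtained linear bounds for Boolean combinations of weakly normal relations. Two papers then settled the general case.

Tong [T, Theorem 3.4] proved that if $R$ has type $(d,e)$ and $\ell=\ln(m+1)$, then

$$
\frac{z_t^R(m,n)}{m+n}\le
\begin{cases}
t-1 & \text{if } d=e=0,\\
8^{d-1}k^{4d-3}(t-1)^2\,\ell^{2d-2} & \text{if } e=0<d,\\
8^{d+e-1}k^{4d+e}\,e!\,t^{e+1}\,\ell^{2d+e-1} & \text{if } e>0.
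\end{cases}
\tag{T}
$$

Gou, Mirabi, Mittal, Tran and Yang [GMMTY] proved that, for $k\ge2$ and $d+e\ge1$,

$$z_t^R(n,n)=O_{t,k,d,e}\big(n\log^{(d+e-1)\min(k-1,2)}(n+1)\big).$$

### The main theorem

**Theorem 1.** *Let $k,t,m,n\ge1$, and let $L$ be the integer with $2^{L-1}\le m<2^L$. If $R$ has type $(d,e)$, then*

$$
\frac{z_t^R(m,n)}{m+n}\le
\begin{cases}
t-1 & \text{if } d=e=0,\\
(t-1)\,k\,(2kL^2)^{d-1} & \text{if } e=0<d,\\
(t-1)\,e!\,(tk)^eL^{e-1}\,(2kL^2)^d & \text{if } e>0.
\end{cases}
$$

Since $\exp(L/2)\le 2^{L-1}+1\le m+1$, we have $L\le2\ell$. The last two bounds are therefore at most

$$8^{d-1}k^d(t-1)\,\ell^{2d-2}\qquad\text{and}\qquad 8^d2^{e-1}k^{d+e}\,e!\,t^{e+1}\,\ell^{2d+e-1}.$$

So Theorem 1 implies (T) for all values of the parameters.

The qualitative conclusions of Tong's theorem follow as usual. A Boolean combination of $(k,1)$-semi-equations is a finite union of relations of the above types, and $z_t$ is subadditive under unions. Hence it satisfies $z_t(n,n)=O(n^{1+\varepsilon})$ for every $t$ and every $\varepsilon>0$. A theory in which all definable binary relations satisfy such bounds interprets no infinite field [CS, Proposition 4.2]. In particular, no 1-semi-equational theory interprets an infinite field.

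### What is new

The main difficulty in both earlier papers is to remove one semi-equation from an intersection at polylogarithmic cost.

- Tong [T, Lemma 3.14 and Proposition 3.15] groups the fibres by size in ratio $k/(k-1)$ and subdivides each group according to the minimal fibres that a fibre contains. A lemma on unions and three further claims control the resulting classes.
- Gou et al. give a recursion along heavy branches, which costs $\log^{k-1}$. To reach $\log^2$, they combine the Knill–Tomon linear bound on the number of fibres with a theorem on low-crossing orderings.

We replace these arguments by one observation: **an antichain of fibres on $m$ points has total size at most $km$**. By Dilworth's theorem, the fibres with size in $[s,2s)$ therefore split into at most $km/s$ chains. The largest members of these chains have total size at most $2km$. This is Step 3 below.

We also use a single base case in place of the three in [T], and binary expansion in place of its inductive chain lemma.

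The remaining ingredients are known, and we prove them in full. Removing one conjunct at a time follows [CS] and [T]. Grouping by size and the argument of Step 4 come from [T]. Step 2 is the standard dyadic decomposition from range searching, as used in [CH] and [GMMTY].

Section 3, which is not needed for Theorem 1, proves the following new structure theorem.

**Theorem 2.** *For $k\ge2$, every $(k,1)$-semi-equation is a union of $c_k=2^{k-2}(k-1)!$ relations that are $(2,1)$-semi-equations.*

This answers [CM, Problem 2.25], which is left open in both [T] and [GMMTY]. It also lowers the exponent of the logarithm to $d+e-1$ for every $k$, at the cost of a larger constant.

## 2. Proof of Theorem 1

All sets in this section are finite. Given $R\subseteq A\times B$, call $B'\subseteq B$ an *$R$-chain* if the fibres $R_b$ for $b\in B'$ are pairwise comparable, with equality allowed. Call $R$ *nested* if $B$ itself is an $R$-chain. The complement of a nested relation is nested. Being nested and being a $(k,1)$-semi-equation are both preserved by restriction to a rectangle $A'\times B'$.

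Dilworth's theorem [D] says that a finite poset whose antichains have size at most $w$ can be partitioned into at most $w$ chains. We apply it to fibres ordered by inclusion, keeping indices with equal fibres together. For a $(k,1)$-semi-equation $R$ it gives at once:

$$\text{for each point } a,\text{ the set }\{b:a\in R_b\}\text{ is a union of at most }k-1\ R\text{-chains.}\tag{$*$}$$

Fix $k,t,L$. Let $Z(d,e)$ be the least number such that

$$|G|\le Z(d,e)\,(|A|+|B|)$$

for every $K_{t,t}$-free $G\subseteq A\times B$ of type $(d,e)$ with $|A|<2^L$. Define $N(d,e)$ in the same way for those $G$ that are the intersection of a relation of type $(d,e)$ with one nested relation. Both numbers are at most $2^L$.

In Steps 2–4 we cover $G$ by rectangles $A'\times B'$ on which it has a simpler form, and add up the bounds for these rectangles. So we only need to estimate the *weight* $\sum(|A'|+|B'|)$ of each cover.

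**Step 1: $Z(1,0)\le k(t-1)$ and $Z(0,0)\le N(0,0)\le t-1$.**

Fibres of $G$ with fewer than $t$ points contribute at most $(t-1)|B|$ pairs. A $G$-chain has at most $t-1$ indices $b$ with $|G_b|\ge t$, since otherwise $G$ contains $K_{t,t}$. So each point lies in $G_b$ for at most $t-1$ such indices if $G$ is nested. By $(*)$, it does so for at most $k(t-1)$ such indices if $G$ is a $(k,1)$-semi-equation. Sum over the points, and note that the full relation is nested.

**Step 2: $N(d,e)\le L\,Z(d,e)$.**

Let $G=G'\cap C$, where $G'$ has type $(d,e)$ and $C$ is nested. Identify $A$ with $\{0,\dots,|A|-1\}$ so that every $C_b$ is an initial segment. The binary expansion of $|C_b|$ partitions $C_b$ into at most $L$ dyadic intervals $[i2^j,(i+1)2^j)$ with $0\le j<L$.

For each such interval $I$, let $B_I$ be the set of $b$ whose partition uses $I$. The rectangles $I\times B_I$ have union $C$, so they cover $G$, and $G=G'$ on each of them. Every element of $A$ or $B$ occurs in at most $L$ rectangles, so the weight is at most $L(|A|+|B|)$.

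**Step 3: $Z(d+1,e)\le 2kL\,N(d,e)$.**

Let $G=G'\cap R$, where $G'$ has type $(d,e)$ and $R$ is a $(k,1)$-semi-equation. For $0\le j<L$ put

$$B_j=\{b:2^j\le|R_b|<2^{j+1}\}.$$

An antichain of fibres covers each point fewer than $k$ times, so it has at most $k|A|/2^j$ members of size at least $2^j$. By Dilworth's theorem, $B_j$ splits into at most $k|A|/2^j$ $R$-chains.

For each such chain $B'$, let $A'$ be its largest fibre, so that $|A'|<2^{j+1}$. The rectangles $A'\times B'$, over all $j$, cover $R$, and $R$ is nested on each of them. Their weight is at most

$$\sum_{j=0}^{L-1}\Big(\frac{k|A|}{2^j}\cdot2^{j+1}+|B_j|\Big)\le 2kL|A|+|B|.$$

**Step 4: $Z(0,e)\le etk\,N(0,e-1)$ for $e\ge1$.**

Let $G$ be the intersection of the complements of the $(k,1)$-semi-equations $S^1,\dots,S^e$. Choose $T\subseteq A$ with $|T|=\min(t,|A|)$. By $(*)$, the indices $b$ for which some $S^i_b$ meets $T$ are covered by at most $et(k-1)$ sets, each an $S^i$-chain for some $i$.

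Every other index $b$ has $T\subseteq G_b$. If $|T|=t$, there are fewer than $t$ of these, and each is a chain by itself. Otherwise $T=A$, so they all have $S^1_b=\varnothing$ and form one $S^1$-chain.

Thus at most $etk$ rectangles $A\times B'$ cover $A\times B$, and on each of them the complement of some $S^i$ is nested. Their weight is at most $etk(|A|+|B|)$.

**Conclusion.** Steps 1 and 4 give $Z(0,1)\le tk(t-1)$. Combining Step 2 with Steps 4 and 3 gives

$$Z(0,e)\le etkL\,Z(0,e-1),\qquad Z(d+1,e)\le 2kL^2\,Z(d,e).$$

The first inequality yields $Z(0,e)\le(t-1)\,e!\,(tk)^eL^{e-1}$ for $e\ge1$. Now iterate the second, starting from this bound if $e\ge1$, and from $Z(1,0)\le k(t-1)$ if $e=0$. The case $d=e=0$ is in Step 1. ∎

## 3. Decomposing semi-equations

**Lemma 3.** *For $k\ge3$, every $(k,1)$-semi-equation $R$ on finite sets is a union of $2(k-1)$ relations that are $(k-1,1)$-semi-equations.*

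*Proof.* Remove the distinct nonempty fibres of $R$ in layers $P_1,P_2,\dots$. At stage $i$, let $P_i$ consist of the remaining fibres that do not have $k-1$ pairwise incomparable supersets among the remaining fibres. As $k-1\ge2$, every maximal remaining fibre belongs to $P_i$, so the layers exhaust the fibres. Note that a remaining fibre containing a member of $P_i$ also belongs to $P_i$.

We claim:

$$\text{if } T\in P_i,\ S\in P_h,\ h\ge i+2\text{ and }S\cap T\ne\varnothing,\text{ then }S\subseteq T.\tag{$\dagger$}$$

Indeed, $S$ survived stage $i+1$, so it has pairwise incomparable supersets $U_1,\dots,U_{k-1}$ in layers after $P_i$. These share a point with $T$, so $T$ is comparable with some $U_r$. The inclusion $T\subseteq U_r$ would put $U_r$ in $P_i$. Hence $S\subseteq U_r\subseteq T$, proving $(\dagger)$.

Fix a linear order on the fibres. For a point $a$, list the inclusion-minimal members of $\{T\in P_i:a\in T\}$ in this order as $M_1(a,i),M_2(a,i),\dots$. There are at most $k-1$ of them. For $\epsilon\in\{0,1\}$ and $1\le j\le k-1$, define

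$$Q^{\epsilon,j}=\{(a,b):\text{for some } i\equiv\epsilon \ (\mathrm{mod}\ 2),\ R_b\in P_i,\ M_j(a,i)\text{ exists, and } M_j(a,i)\subseteq R_b\}.$$

The union of these $2(k-1)$ relations is $R$. Let $Q=Q^{\epsilon,j}$, and suppose $a\in Q_{b_1}\cap\dots\cap Q_{b_{k-1}}$. We show that two of these fibres are comparable.

Suppose first that all the $R_{b_r}$ lie in one layer $P_i$. They all contain $M_j(a,i)\in P_i$. By the definition of $P_i$, we have $R_{b_r}\subseteq R_{b_s}$ for some $r\ne s$, and hence $Q_{b_r}\subseteq Q_{b_s}$.

Otherwise, by parity, there are $r,s$ with $R_{b_s}\in P_i$ and $R_{b_r}\in P_h$, where $h\ge i+2$. By $(\dagger)$, all points of $R_{b_r}$ lie in exactly the same members of $P_i$. So every $x\in R_{b_r}$ satisfies $M_j(x,i)=M_j(a,i)\subseteq R_{b_s}$. Hence $Q_{b_r}\subseteq R_{b_r}\subseteq Q_{b_s}$. ∎

*Proof of Theorem 2.* On finite sets, iterate Lemma 3. In general, we must assign to each pair in $R$ a nonempty subset of $\{1,\dots,c_k\}$, recording the pieces that contain it. If a piece fails to be a $(2,1)$-semi-equation, this is witnessed by three points and two indices. By the finite case, any finitely many such failures can be avoided simultaneously. The result follows from the compactness of a product of finite sets. ∎

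A relation is *basic* if it has the form $f(x)<g(y)$ for maps $f,g$ into a linear order. Every $(2,1)$-semi-equation is an intersection of two basic relations [CM, Proposition 2.23]. By Theorem 2, every $(k,1)$-semi-equation is therefore a Boolean combination of basic relations, as asked in [CM, Problem 2.25]. As in [CM], these relations need not be definable.

**Corollary 4.** *If $k\geq2$ and $R$ has type $(d,e)$ with $d+e\ge1$, then*

$$z_t^R(m,n)=O_{t,k,d,e}\big((m+n)\log^{d+e-1}(m+1)\big).$$

*Proof.* Let $Q\subseteq A\times B$ be a $(2,1)$-semi-equation on finite sets with $|A|<2^L$. Any two of its fibres are disjoint or comparable. So $A$ can be ordered to make every fibre an interval: list each maximal fibre consecutively and recurse inside it.

An interval is the disjoint union of its maximal dyadic subintervals, and there are at most two of each length. As in Step 2, $Q$ is therefore a union of rectangles of total weight at most $2L(|A|+|B|)$.

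By Theorem 2, a $(k,1)$-semi-equation on $A\times B$ is a union of rectangles of total weight at most $2c_kL(|A|+|B|)$. Hence

$$Z(d+1,e)\le 2c_kL\,Z(d,e).$$

Use this in place of $Z(d+1,e)\le2kL^2Z(d,e)$ in the conclusion of Section 2. ∎
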